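\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathsf V}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[The Calder\'on problem for space-time nonlocal diffusion]{The Calder\'on problem for general space-time nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exterior inverse problem for $\Psi(\p_t,-\Delta_g)+Q$, where $\Psi$ is the Laplace exponent of a general two-dimensional subordinator. These operators govern continuous time random walks with an arbitrary joint law of waiting times and Gaussian jump sizes; $(\p_t-\Delta)^s$ is one example. Under one nondegeneracy condition on $\Psi$, measurements on two arbitrary exterior open sets determine simultaneously the whole law, the metric up to a change of variables, and the bounded time-dependent potential. For the operators $\psi(\p_t-\Delta_g)$ the condition is necessary and sufficient for unique continuation and for Runge approximation. It fails exactly when $\psi$ is meromorphic, of small growth, and has poles $w_j$ with $\sum|w_j|^{-1/2}<\infty$. The proofs use no extension problem. They combine Rellich's uniqueness theorem with the theory of functions of bounded type.
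\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded Lipschitz open set whose exterior $\Omega_e=\R^n\setminus\overline\Omega$ is connected. Let $g$ be a smooth Riemannian metric on $\R^n$ which is Euclidean in $\Omega_e$. We consider the problem
\begin{align}\label{eq:main}
\begin{cases}
(\A+Q(t,x))u=0&\text{in }\R\times\Omega,\\
u=f&\text{in }\R\times\Omega_e,\\
u=0&\text{for }t\ll0,
\end{cases}
\end{align}
for the operator
\begin{align}\label{eq:op}
\A u(t,x)=\alpha\p_tu-\beta\Delta_gu+\int\Big(u(t,x)-\big[e^{\sigma\Delta_g}u(t-\tau,\cdot)\big](x)\Big)\,\mu(d\tau,d\sigma).
\end{align}
Here $\alpha,\beta\ge0$, and $\mu$ is any positive measure on $[0,\infty)^2\setminus\{0\}$ with $\int\min(1,\tau+\sigma)\,d\mu<\infty$. Thus $\A=\Psi(\p_t,-\Delta_g)$, where
\begin{align}\label{eq:Psi}
\Psi(z,\lambda)=\alpha z+\beta\lambda+\int\big(1-e^{-z\tau-\lambda\sigma}\big)\,\mu(d\tau,d\sigma).
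\end{align}
We call $\Psi$ the \emph{law}. The measurements are given by the exterior Dirichlet-to-Neumann (DN) map
\[
\Lambda:f\mapsto\A u|_{\R\times\Omega_e},
\]
and the unknowns are $\Psi$, $g$ and $Q$. The case $\Psi=(z+\lambda)^s$ with the Euclidean metric is the problem of Lai, Lin and R\"uland \cite{LLR}. The general case differs from it in two ways.
\begin{itemize}
\item \textbf{No extension problem.} Unique continuation for fractional powers is usually proved with a Caffarelli--Silvestre extension or with a moment argument tailored to the kernel $\tau^{-1-s}$. A general measure $\mu$ may be atomic, singular or compactly supported, and neither tool is available. Moreover, $\mu$ itself has to be recovered.
\item \textbf{Nonlocality is not enough.} Some operators \eqref{eq:op} have a strictly positive jump kernel and yet violate both unique continuation and uniqueness in the inverse problem. We have to identify which laws carry the rigidity of the fractional ones.
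\end{itemize}

\subsection{Literature in nonlocal inverse problems}
Ghosh, Salo and Uhlmann \cite{GSU} recovered the potential in $(-\Delta)^s+q$ from exterior data. The corresponding result for $(\p_t-\Delta)^s+Q$ is due to \cite{LLR}. It was extended to known variable coefficients in \cite{BS}. Lin, Lin and Uhlmann \cite{LLU} reduced the recovery of leading coefficients for such operators to the local parabolic problem. Uncoupled space-time fractional operators were studied in \cite{Li}, and finite sums of fractional powers in \cite{FL,LLY}.

The metric in $(-\Delta_g)^s$ was recovered on closed manifolds in \cite{FGKU} and from exterior data in \cite{FGKRSU}. Recently Feizmohammadi, Krupchyk and Uhlmann \cite{FKU} determined the metric and the potential together on closed manifolds, and they announce the analogue for exterior data. In another direction, Lin \cite{Lin} recovers the angular density of translation invariant stable kernels. All these works concern powers or sums of powers.

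Less is known about general symbols. For constant coefficients, it is classical that suitable singularities of the symbol imply unique continuation \cite{SG,Mur}; see also \cite{GR}. Complete Bernstein functions of the Laplacian admit an extension problem \cite{KM}. We are not aware of an earlier result that recovers a general law, that recovers a metric for a general law, or that characterizes the waiting time laws with unique continuation.

We use three ideas from the literature. The separation of the metric from the potential by applying a comparison principle twice, with a transposition in between, is taken from \cite{FKU}. The identification of a kernel by analytic continuation and a far field limit appears in \cite{Lin}. The reduction of a nonlocal Helmholtz equation to the classical one is also known; see for instance \cite{GMW}. The new ingredient is the comparison principle of Proposition \ref{prop:comp}.

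\subsection{Background and applications}
In a continuous time random walk, a particle waits for a time $\tau$ and then jumps. In \eqref{eq:op} the jump is distributed according to the heat kernel of $g$ at time $\sigma$, the measure $\mu$ is the joint intensity of $\tau$ and $\sigma$, and $Q$ is an absorption rate. We refer to \cite{BMM,BMS} for such models and their scaling limits.

If $\mu$ is carried by the two axes, waiting times and jumps are independent. This gives operators such as $\p_t^a+(-\Delta_g)^s$, and the stationary operators $\psi(-\Delta_g)$. If $\alpha=\beta$ and $\mu$ is carried by the diagonal, then
\begin{align}\label{eq:coupled}
\A=\psi(\p_t-\Delta_g),\qquad \psi(w)=\beta w+\int_{(0,\infty)}(1-e^{-w\tau})\,\mu(d\tau).
\end{align}
This is the coupled model that motivates \cite{LLR}, now with an arbitrary waiting time law. A power law is an idealization, and in practice the law is rarely known. It is therefore natural to include it among the unknowns.

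\subsection{Main results}
We call $(\Psi,g,Q)$ \emph{admissible} if $\Psi$ is not independent of $\lambda$, the metric $g$ is as above, and $Q\in L^\infty(\R\times\Omega)$ is real. If $\Psi(\cdot,0)$ is bounded on $(0,\infty)$, we also require $Q\ge0$. For admissible triples, \eqref{eq:main} has a unique weak solution $u_f$ for each $f\in C_c^\infty(\R\times\Omega_e)$; see Section \ref{sec:forward}.

\begin{definition}
Let $\mathbb S=\C\setminus[0,\infty)$. A holomorphic function $\psi$ on $\{\re w>0\}$ is \emph{quasi-local} if there are bounded holomorphic functions $N$ and $D\not\equiv0$ on $\mathbb S$ such that $D\psi=N$ in $\mathbb S\cap\{\re w>0\}$.
\end{definition}

Our nondegeneracy condition is
\begin{align}\tag{N}\label{N}
\Psi(z,\cdot)\text{ is not quasi-local for any sufficiently large }z>0.
\end{align}
A quasi-local function continues meromorphically to $\C\setminus\{0\}$. Hence \eqref{N} holds whenever $\Psi(z,\cdot)$ has a branch cut for all large $z$. For $0<s<1$, $0<a\le1$ and $c>0$, this covers
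\[
(z+\lambda)^s,\quad z^a+\lambda^s,\quad \lambda^s,\quad (z+\lambda^a)^s,\quad (z^a+\lambda)^s,\quad (z+\lambda+c)^s-c^s,\quad\log(1+z+\lambda),
\]
and their positive linear combinations. It also holds for many laws with no singularity at all; see Remark \ref{rmk:intro}.

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $(\Psi_j,g_j,Q_j)$, $j=1,2$, be admissible, with DN maps $\Lambda_j$, and let $\Psi_1$ satisfy \eqref{N}. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Suppose that
\[
\Lambda_1f=\Lambda_2f\ \text{ in }\R\times W_2\qquad\text{for all }f\in C_c^\infty(\R\times W_1).
\]
Then $\Psi_1=\Psi_2$, and there is a smooth diffeomorphism $\Phi$ of $\R^n$, equal to the identity in $\Omega_e$, such that
\[
g_1=\Phi^*g_2,\qquad Q_1(t,x)=Q_2(t,\Phi(x))\ \text{ a.e. in }\R\times\Omega.
\]
\end{theorem}

Conversely, such a change of variables preserves the DN map. The proof uses the following two properties.

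\begin{theorem}[Runge approximation]\label{thm:runge}
Let $(\Psi,g,Q)$ be admissible, assume \eqref{N}, and let $W\subset\Omega_e$ be open and nonempty. For every $T>0$, the restrictions of the solutions $u_f$ with $f\in C_c^\infty(\R\times W)$ are dense in $L^2((-T,T)\times\Omega)$.
\end{theorem}

Let $\HH$ be the space of functions $u$ that vanish for $t\ll0$ and satisfy $e^{-\gamma t}u\in L^2(\R^{1+n})$ for some $\gamma>0$.

\begin{theorem}[Global unique continuation]\label{thm:ucp}
Assume \eqref{N}, and let $W\subset\Omega_e$ be open and nonempty. If $u\in\HH$ vanishes in $\R\times\Omega_e$ and $\A u=0$ in $\R\times W$, then $u=0$.
\end{theorem}

For the coupled model we determine exactly when these two properties hold.

\begin{theorem}[Characterization]\label{thm:sharp}
Let $\A=\psi(\p_t-\Delta_g)$ with $\psi\not\equiv0$ as in \eqref{eq:coupled}, let $Q=0$, and let $W\subset\Omega_e$ be open and nonempty. The following are equivalent.
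\begin{enumerate}
\item[(a)] Condition \eqref{N} fails.
\item[(b)] The conclusion of Theorem \ref{thm:runge} fails.
\item[(c)] The conclusion of Theorem \ref{thm:ucp} fails.
\item[(d)] The function $\psi$ extends meromorphically to $\C$, its poles $w_j$, counted with multiplicity, satisfy
\begin{align}\label{eq:muntz}
\sum_j|w_j|^{-1/2}<\infty,
\end{align}
and the entire function $r(w)=\psi(w)\prod_j(1-w/w_j)$ satisfies $\log^+|r(w)|=o(|w|^{1/2})$ as $|w|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:intro}
\begin{itemize}
\item[1.] Every nonzero compactly supported waiting time law in \eqref{eq:coupled} satisfies \eqref{N}. For a mixture of exponential waiting times with distinct rates $\lambda_j\to\infty$, condition \eqref{N} holds if and only if $\sum\lambda_j^{-1/2}=\infty$. Both statements are checked in Remark \ref{rmk:examples}.
\item[2.] Condition \eqref{N} cannot be dropped from Theorem \ref{thm:main}, even for pure jump operators. See Remark \ref{rmk:counter}.
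\item[3.] In contrast with \cite{LLR}, we observe for all times. For general laws some such assumption is needed, since the distribution of waiting times longer than the observation window cannot be seen. Also, Theorem \ref{thm:ucp} assumes that $u$ vanishes in the whole exterior, which is the case needed for the inverse problem. We do not treat finite windows or time-dependent metrics.
\end{itemize}
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} fixes notation, states the classical results that we quote, and proves two lemmas on quasi-local functions. Section \ref{sec:forward} treats the forward problem and the DN map. Section \ref{sec:comp} proves the comparison principle, which takes the place of the extension problem. Section \ref{sec:ucp} deals with unique continuation and its failure. The remaining theorems are proved in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

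\subsection{The nonlocal operator and function spaces}
Put $L=-\Delta_g$. This operator is self-adjoint and nonnegative on $L^2=L^2(\R^n,dV_g)$, and the domain of $L^k$ is $H^{2k}(\R^n)$. We use the bilinear pairings
\[
(a,b)=\int ab\,dV_g,\qquad\langle u,v\rangle=\int(u(t),v(t))\,dt.
\]
For $a\in L^2$ and $\phi\in C_c^\infty(\R^n)$, let $m_{a,\phi}$ be the complex measure on $[0,\infty)$ defined by
\[
(\theta(L)a,\phi)=\int\theta\,dm_{a,\phi}.
\]
All moments of $|m_{a,\phi}|$ are finite. For a Borel function $\theta$ of polynomial growth, this formula defines $\theta(L)a\in H^{-k}(\R^n)$ for some $k$.

The law $\Psi$ is continuous for $\re z,\re\lambda\ge0$. It is holomorphic in each variable where that variable has positive real part, and $|\Psi(z,\lambda)|\le C(1+|z|+|\lambda|)$. For $\re z\ge0$ and $\lambda\ge0$, formula \eqref{eq:Psi} gives
\begin{align}\label{eq:Psibounds}
\re\Psi(z,\lambda)\ge\Psi(\re z,\lambda),\qquad|\Psi(z,\lambda)-\Psi(0,\lambda)|\le C(1+|z|).
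\end{align}

For $u\in\HH$ we write $\|u\|_\gamma=\|e^{-\gamma t}u\|_{L^2(\R;L^2)}$, and $\hat u(z)=\int e^{-zt}u(t)\,dt$ for $\re z$ large. We define $\A u$ as the $H^{-2}$-valued distribution in $t$, vanishing for $t\ll0$, with
\[
\widehat{\A u}(z)=\Psi(z,L)\hat u(z).
\]
For $u\in C_c^\infty(\R^{1+n})$ this agrees with \eqref{eq:op}, and $\|\A u\|_\gamma<\infty$ for all $\gamma\ge0$. By uniqueness of the Laplace transform, $\A u$ vanishes in $\R\times O$, for an open set $O\subset\R^n$, if and only if $\Psi(z,L)\hat u(z)$ vanishes in $O$ for all large real $z$.

Let $\HH_\Omega$ consist of the elements of $\HH$ that vanish outside $\R\times\Omega$. Time reversal $t\mapsto-t$ transforms $\HH$, $\HH_\Omega$ and $\A$ into objects that we denote by $\HH^*$, $\HH_\Omega^*$ and $\A^*$. Then $\langle\A u,\phi\rangle=\langle u,\A^*\phi\rangle$ for test functions $\phi$. Every statement below has a \emph{backward version}, obtained by time reversal.

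\subsection{Results quoted from the literature}
A meromorphic function on a domain is \emph{of bounded type} if it is a quotient of bounded holomorphic functions. Such functions form a field.

\begin{enumerate}
\item[(R)] (Rellich \cite{Rel}.) If $w>0$ and $E\in L^2(\R^n)$ solves $(\Delta+w)E=0$ near infinity, then $E=0$ near infinity. By mollification, this also holds for $E\in H^{-k}(\R^n)$.

\item[(A)] (Analyticity in space; see \cite{Fri}.) Let $d$ solve $(\p_\sigma-\Delta)d=0$ in $\R\times O$, with $\sup_\sigma\|d(\sigma)\|_{L^2(O)}<\infty$. For each compact $K\subset O$ there is $C$ with $|\p_x^\nu d|\le C^{|\nu|+1}\nu!$ on $\R\times K$ for all multi-indices $\nu$.

\item[(U)] (Parabolic unique continuation \cite{SS}.) If $a\in L^2$ and $e^{-\sigma L}a=0$ in $\Omega_e$ for all $\sigma>0$, then $a=0$.

\item[(B)] (Boundary control method \cite{BK,HLOS}, in the form of \cite[Theorem 3.5 and Remark 3.6]{FGKRSU}.) Let $g_1,g_2$ be as above. Suppose that $e^{-\sigma L_1}a=e^{-\sigma L_2}a$ in $\Omega_e$ for all $\sigma>0$ and all $a\in C_c^\infty(\Omega_e)$. Then $g_1=\Phi^*g_2$ for a smooth diffeomorphism $\Phi$ of $\R^n$ which is the identity in $\Omega_e$.

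\item[(K)] (Krein's theorem \cite[Lecture 16]{Lev}.) An entire function $F$ is of bounded type in both the upper and the lower half-plane if and only if it is of exponential type and $\int_\R\log^+|F(k)|\,(1+k^2)^{-1}dk<\infty$.
\end{enumerate}

\subsection{Quasi-local functions}
Let $\mathcal P$ be the class of functions that are holomorphic for $\re w>0$, and continuous and of polynomial growth for $\re w\ge0$. For $\psi\in\mathcal P$, $\re w>0$ and $\lambda\ge0$, put
\[
\psi_w(\lambda)=\frac{\psi(\lambda)-\psi(w)}{\lambda-w},\qquad\psi_w(w)=\psi'(w).
\]
This function is holomorphic in $w$. It is continuous and of polynomial growth in $\lambda$, locally uniformly in $w$.

\begin{lemma}\label{lem:cauchy}
Let $\psi\in\mathcal P$.
\begin{enumerate}
\item[(i)] For $\ell>0$, the function $(\ell+w)\psi(w)$ is quasi-local if and only if $\psi$ is.
\item[(ii)] Let $m\ne0$ be a complex measure on $[0,\infty)$ such that $|m|$ has finite moments of all orders. If $\int\psi_w\,dm=0$ for all $w>0$, then $\psi$ is quasi-local.
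\end{enumerate}
\end{lemma}

\begin{proof}
A holomorphic function $S:\mathbb S\to\C\setminus(-\infty,0]$ is of bounded type. Indeed, $h=(1+\sqrt S)^{-1}$ is bounded, and $S=(1-h)^2/h^2$. Taking $S(w)=-w$ gives (i).

The same observation applies to $S(w)=\int(\lambda-w)^{-1}\nu(d\lambda)$ when $\nu\ne0$ is a finite positive measure on $[0,\infty)$. By linearity, the functions
\[
S_0(w)=\int\frac{m(d\lambda)}{\lambda-w},\qquad S_1(w)=\int\frac{\psi(\lambda)\,m(d\lambda)}{\lambda-w}
\]
are of bounded type in $\mathbb S$. By Stieltjes inversion, $S_0\not\equiv0$. The hypothesis of (ii) extends analytically to $\re w>0$. For nonreal $w$ it says that $S_0\psi=S_1$. Clearing denominators proves (ii).
\end{proof}

Given nonzero numbers $w_j$ satisfying \eqref{eq:muntz}, we write
\[
p(w)=\prod_j(1-w/w_j),\qquad P(R)=\prod_j(1+R/|w_j|).
\]
Then $|p(w)|\le P(|w|)$ and $P(R+R')\le P(R)P(R')$. Moreover,
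\begin{align}\label{eq:P}
\log P(R)=o(\sqrt R),\qquad\int_0^\infty\frac{\log P(k^2)}{k^2}\,dk=\pi\sum_j|w_j|^{-1/2}.
\end{align}

\begin{lemma}\label{lem:structure}
Let $\psi$ be as in \eqref{eq:coupled}. If $\psi(z+\cdot)$ is quasi-local for some $z>0$, then $\psi$ satisfies condition (d) of Theorem \ref{thm:sharp}.
\end{lemma}

\begin{proof}
The function $\psi(z+w)$ is holomorphic for $\re w>-z$, and $N/D$ continues it meromorphically to $\mathbb S$. Hence $\psi$ is meromorphic in $\C$. Its poles $w_j$ satisfy $\re w_j\le0$. They are nonzero because $\psi$ is bounded near $0$ in the right half-plane.

The map $k\mapsto k^2$ takes the upper half-plane conformally onto $\mathbb S$. Write $w_j=z+k_j^2$ with $\im k_j>0$. Then $\pi/4\le\arg k_j\le3\pi/4$ and $|k_j|\ge\sqrt z$. The $k_j$ are zeros of the bounded function $D(k^2)$, so the Blaschke condition gives $\sum|k_j|^{-1}<\infty$. This proves \eqref{eq:muntz}.

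By \eqref{eq:P} and (K), the function $p(z+k^2)$ is of bounded type in the upper half-plane. So is $\psi(z+k^2)$, and hence so is the even entire function $F(k)=r(z+k^2)$, where $r=p\psi$. By (K), $F$ is of exponential type. In the two sectors $|\arg(\pm k)|\le\pi/4$ we have
\[
|F(k)|\le C(1+|k|^2)P(z+|k|^2)=e^{o(|k|)}.
\]
The two remaining sectors have opening $\pi/2$. The Phragm\'en--Lindel\"of principle in these sectors shows that $F$ has exponential type zero. This is the required bound for $r$.
\end{proof}

\section{Analysis of the initial exterior value problem for $\A+Q$}\label{sec:forward}

In this section $(\Psi,g,Q)$ is admissible. Condition \eqref{N} is not needed.

\subsection{Well-posedness}
Let $\V$ be the domain of $\Psi(0,L)^{1/2}$. Let $\V_\Omega$ be its closed subspace of functions that vanish a.e.\ outside $\Omega$. It contains $C_c^\infty(\Omega)$. For $\Psi=(z+\lambda)^s$ one has $\V=H^s(\R^n)$. By \eqref{eq:Psibounds}, the symmetric bilinear form $(\Psi(z,L)a,b)$ is bounded on $\V$. Its restriction to $\V_\Omega$ defines an operator $A(z)$ in $L^2(\Omega)$. The difference $A(z)-A(0)$ is bounded and holomorphic for $\re z>0$.

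\begin{definition}
Let $F\in\HH_\Omega$. A function $v\in\HH_\Omega$ is a \emph{weak solution} of $(\A+Q)v=F$ in $\R\times\Omega$ if, for $\re z$ large, $\hat v(z)$ lies in the domain of $A(z)$ and
\[
A(z)\hat v(z)+\widehat{Qv}(z)=\hat F(z).
\]
A weak solution of \eqref{eq:main} is a function $u=f+v$, where $v$ is a weak solution for $F=-1_\Omega\A f$.
\end{definition}

Weak solutions satisfy the equation in $\R\times\Omega$ in the sense of distributions.

\begin{proposition}[Well-posedness]\label{prop:wp}
For every $F\in\HH_\Omega$ there is a unique weak solution $v=GF$. For all large $\gamma$ it satisfies $\|GF\|_\gamma\le C\|F\|_\gamma$. If $G^*$ is the solution operator of the backward problem for $\A^*+Q$, then
\[
\langle GF,F'\rangle=\langle F,G^*F'\rangle\qquad\text{for }F\in\HH_\Omega,\ F'\in\HH^*_\Omega.
\]
\end{proposition}

\begin{proof}
The function $\Psi(0,\cdot)$ is concave, nondecreasing and not identically zero. Hence $\Psi(0,\lambda)\ge c\lambda/(1+\lambda)$ with $c>0$. The operator $1_\Omega(1+L)^{-1}1_\Omega$ is compact. Its norm is less than one, because $L$ has trivial kernel. Therefore $A(0)\ge\kappa_0$ for some $\kappa_0>0$. By \eqref{eq:Psibounds},
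\[
\re\,(\Psi(z,L)a,\bar a)\ge\kappa(\gamma)\|a\|^2,\qquad a\in\V_\Omega,\quad\re z\ge\gamma,
\]
where $\kappa(\gamma)=\max\{\kappa_0,\Psi(\gamma,0)\}$. By admissibility, $\operatorname{ess\,inf}Q>-\kappa(\gamma)$ for all large $\gamma$.

Let $M=\|Q\|_\infty$. By the Lax--Milgram lemma, $(A(z)+M)^{-1}$ exists for $\re z\ge\gamma$. It is holomorphic in $z$ and has norm at most $(M+\kappa(\gamma))^{-1}$. By the Paley--Wiener theorem, it is the Laplace multiplier of an operator $T$ that preserves vanishing for $t<t_0$ and obeys the same bound for the norm $\|\cdot\|_\gamma$.

A function $v$ is a weak solution exactly when $v=T(F+(M-Q)v)$. Since $\|M-Q\|_\infty<M+\kappa(\gamma)$, this equation has the unique solution
\[
GF=\sum_{k\ge0}T\big((M-Q)T\big)^kF.
\]
The multiplier of $T$ is symmetric for the bilinear pairing. By Plancherel's theorem, the transpose of $T$ is therefore its time reversal. Transposing the series term by term gives the last assertion.
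\end{proof}

\subsection{The Dirichlet-to-Neumann map}
For $f\in C_c^\infty(\R\times\Omega_e)$ we now have
\[
u_f=f-G(1_\Omega\A f),\qquad\Lambda f=\A u_f|_{\R\times\Omega_e}.
\]
Let $\Lambda^*$ be the DN map of the backward problem. For $f,h\in C_c^\infty(\R\times\Omega_e)$ and $F\in\HH_\Omega^*$, Proposition \ref{prop:wp} gives the integral identities
\begin{gather}
\langle\Lambda f,h\rangle=\langle\A f,h\rangle-\langle G(1_\Omega\A f),1_\Omega\A^*h\rangle=\langle f,\Lambda^*h\rangle,\label{eq:DN}\\
\langle u_f,F\rangle=-\langle f,\A^*G^*F\rangle.\label{eq:dual}
\end{gather}

Far from $\Omega$, the DN map approaches the free operator $\A^0=\Psi(\p_t,-\Delta)$.

\begin{lemma}[Far field limit]\label{lem:far}
Let $f,h\in C_c^\infty(\R^{1+n})$. Put $f_y(t,x)=f(t,x-y)$, and define $h_y$ in the same way. Then
\[
\lim_{|y|\to\infty}\langle\Lambda f_y,h_y\rangle=\int_{\R^{1+n}}(\A^0f)\,h\,dt\,dx.
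\]
\end{lemma}

\begin{proof}
The coefficients of $L+\Delta$ are supported in $\overline\Omega$. The Euclidean heat kernel and its spatial derivatives are $O(|x|^{-n})$ as $|x|\to\infty$, uniformly in time. Hence, for large $|y|$,
\[
\|(L+\Delta)e^{\sigma\Delta}f_y(t)\|_{L^2}\le C|y|^{-n}
\]
uniformly in $\sigma\ge0$ and $t$. Duhamel's formula yields
\[
\|(e^{-\sigma L}-e^{\sigma\Delta})f_y(t)\|_{L^2}\le C\min(1,\sigma|y|^{-n}).
\]
The local terms of $\A f_y$ and $\A^0f_y$ agree for large $|y|$, so
\[
\|(\A-\A^0)f_y\|_\gamma\le C\int\min(1,\sigma|y|^{-n})\,d\mu\longrightarrow0.
\]
Since $\A^0f_y$ is a translate of a fixed function with finite norm, $\|1_\Omega\A^0f_y\|_\gamma\to0$. Thus $\|1_\Omega\A f_y\|_\gamma\to0$. The backward version holds for $1_\Omega\A^*h_y$. The claim now follows from \eqref{eq:DN} and the bound for $G$.
\end{proof}

\section{A comparison principle}\label{sec:comp}

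Let $g_1,g_2$ be two metrics that are Euclidean in $\Omega_e$, and put $L_j=-\Delta_{g_j}$. We first show that the data are analytic in the exterior.

\begin{lemma}\label{lem:analytic}
Let $O\subset\Omega_e$ be open, and let $a_1,a_2\in L^2$ agree in $O$. For every law $\Psi$ and every $z>0$, the distribution $\Psi(z,L_1)a_1-\Psi(z,L_2)a_2$ is real analytic in $O$. In particular, $\Psi(z,L_1)a_1$ is real analytic in $O$ if $a_1=0$ there.
\end{lemma}

\begin{proof}
Put $d(\sigma)=e^{-\sigma L_1}a_1-e^{-\sigma L_2}a_2$ for $\sigma>0$, and $d(\sigma)=0$ for $\sigma\le0$. Since $d(\sigma)\to0$ in $L^2(O)$ as $\sigma\downarrow0$, the function $d$ solves the Euclidean heat equation in $\R\times O$. Apply (A), and use $\p_\sigma d=\Delta d$ and $d(0)=0$. On compact subsets of $O$ this gives
\[
|\p_x^\nu d(\sigma,x)|\le C^{|\nu|+1}\nu!\,\min(1,\sigma),\qquad\sigma\ge0.
\]
When we test against a function in $C_c^\infty(O)$, the local terms in \eqref{eq:Psi} cancel. Hence
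\[
\Psi(z,L_1)a_1-\Psi(z,L_2)a_2=-\int e^{-z\tau}d(\sigma)\,\mu(d\tau,d\sigma)\quad\text{in }O.
\]
The right-hand side is real analytic because $\int\min(1,\sigma)\,d\mu<\infty$.
\end{proof}

The next proposition is the main step of the paper. It shows that exterior information about one function of the Laplacian yields exterior information about all of them.

\begin{proposition}[Comparison principle]\label{prop:comp}
Suppose that $\psi\in\mathcal P$ is not quasi-local. Let $a_1,a_2\in L^2$ satisfy
\[
a_1=a_2\quad\text{and}\quad\psi(L_1)a_1=\psi(L_2)a_2\qquad\text{in }\Omega_e.
\]
Then $\theta(L_1)a_1=\theta(L_2)a_2$ in $\Omega_e$ for every Borel function $\theta$ of polynomial growth.
\end{proposition}

\begin{proof}
Fix $w>0$. Although $w$ lies in the spectrum of $L_j$, the divided difference $\psi_w$ is continuous and of polynomial growth on $[0,\infty)$. Therefore
\[
E_w=\psi_w(L_1)a_1-\psi_w(L_2)a_2
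\]
belongs to $H^{-k}(\R^n)$ for some $k$. We have
\[
(L_j-w)\psi_w(L_j)a_j=\psi(L_j)a_j-\psi(w)a_j,
\]
and both operators $L_j$ equal $-\Delta$ in $\Omega_e$. The hypotheses thus give
\[
(\Delta+w)E_w=0\quad\text{in }\Omega_e.
\]
By (R), $E_w$ vanishes near infinity. It is real analytic in the connected set $\Omega_e$, so it vanishes in all of $\Omega_e$.

Now fix $\phi\in C_c^\infty(\Omega_e)$. Let $m=m^{(1)}_{a_1,\phi}-m^{(2)}_{a_2,\phi}$ be the difference of the spectral measures for $L_1$ and $L_2$. We have shown that
\[
\int\psi_w\,dm=(E_w,\phi)=0\qquad\text{for every }w>0.
\]
Since $\psi$ is not quasi-local, Lemma \ref{lem:cauchy}(ii) gives $m=0$. Integrating $\theta$ against $m$ proves the claim.
\end{proof}

We need a time-dependent version with partial data, which also allows a solution of an elliptic equation as an error term.

\begin{corollary}\label{cor:comp}
Let $\Psi$ satisfy \eqref{N}, and put $\B_j=\Psi(\p_t,L_j)$. Let $u_1,u_2\in\HH$ agree in $\R\times\Omega_e$. Suppose that, for some $\ell>0$ and some nonempty open set $W\subset\Omega_e$,
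\[
(\ell-\Delta)(\B_1u_1-\B_2u_2)=0\quad\text{in }\R\times W.
\]
Then, for every bounded Borel function $\theta$,
\[
\B_1u_1=\B_2u_2\quad\text{and}\quad\theta(L_1)u_1=\theta(L_2)u_2\qquad\text{in }\R\times\Omega_e.
\]
\end{corollary}

\begin{proof}
Fix a large $z>0$, and put $a_j=\hat u_j(z)$. By Lemma \ref{lem:analytic}, the distribution
\[
d=\Psi(z,L_1)a_1-\Psi(z,L_2)a_2
\]
is real analytic in $\Omega_e$. It satisfies $(\ell-\Delta)d=0$ in $W$, and hence in $\Omega_e$. This means that $\psi(L_1)a_1=\psi(L_2)a_2$ in $\Omega_e$, where $\psi(w)=(\ell+w)\Psi(z,w)$.

By \eqref{N} and Lemma \ref{lem:cauchy}(i), $\psi$ is not quasi-local. We apply Proposition \ref{prop:comp} with the given function $\theta$ and with $\Psi(z,\cdot)$. Since $z$ is any large number, uniqueness of the Laplace transform gives both conclusions.
\end{proof}

\section{Unique continuation property}\label{sec:ucp}

\subsection{Global unique continuation}

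\begin{proof}[Proof of Theorem \ref{thm:ucp}]
Apply Corollary \ref{cor:comp} with $g_1=g_2=g$, $u_1=u$ and $u_2=0$. It shows that $e^{-\sigma L}\hat u(z)=0$ in $\Omega_e$ for all $\sigma>0$ and all large $z$. By (U), $\hat u(z)=0$ for all large $z$. Hence $u=0$.
\end{proof}

\subsection{Failure of unique continuation}
Under condition (d), the operator $\psi(\p_t-\Delta_g)$ is a quotient of two local operators of infinite order. We make this precise with a classical infinite product multiplier.

\begin{proposition}\label{prop:fail}
Let $\A=\psi(\p_t-\Delta_g)$, where $\psi$ satisfies condition (d) of Theorem \ref{thm:sharp}. Then there is a nonzero $u\in C_c^\infty(\R\times\Omega)$ such that $\A u\in C_c^\infty(\R\times\Omega)$.
\end{proposition}

\begin{proof}
Fix a nonzero $a\in C_c^\infty(\Omega)$. Choose $\delta>0$ smaller than the $g$-distance from $\supp a$ to $\p\Omega$.

\emph{Step 1: A multiplier.} Put $b_j=\sqrt3\,|w_j|^{-1/2}$. By \eqref{eq:muntz} we can choose $J$ with $2\sum_{j\ge J}b_j\le\delta/2$. Let $\chi\not\equiv0$ be the Fourier transform of an even function in $C_c^\infty((-\delta/2,\delta/2))$, and define
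\[
\eta(k)=\chi(k)\prod_{j\ge J}\Big(\frac{\sin b_jk}{b_jk}\Big)^2.
\]
This is a nonzero even entire function of exponential type at most $\delta$. For real $x$ we have $(\sin x/x)^2\le(1+x^2/3)^{-1}$. The factors of $P(k^2)$ with $j<J$ form a polynomial, and $\chi$ decays rapidly on the real axis. Hence, for every $N$,
\begin{align}\label{eq:eta}
|\eta(k)|\le C_N(1+|k|)^{-N}P(k^2)^{-1},\qquad k\in\R.
\end{align}

\emph{Step 2: Two compactly supported kernels.} Recall that $r=p\psi$, and set
\[
e_0(\rho,k)=\eta(\rho)\eta(k)\,p(i\rho+k^2),\qquad e_1(\rho,k)=\eta(\rho)\eta(k)\,r(i\rho+k^2).
\]
For real $\rho$ and $k$, the point $i\rho+k^2$ lies in the closed right half-plane. Therefore
\[
|p(i\rho+k^2)|+|r(i\rho+k^2)|\le C(1+|\rho|+k^2)P(\rho^2)P(k^2).
\]
By \eqref{eq:eta}, both $e_0$ and $e_1$ decay rapidly on $\R^2$. By (d) and \eqref{eq:P}, the functions $p(i\rho+k^2)$ and $r(i\rho+k^2)$ are entire of exponential type zero in each variable separately. We apply the Paley--Wiener theorem in each variable. It shows that $e_0$ and $e_1$ are the Fourier transforms of smooth functions $K_0(t,y)$ and $K_1(t,y)$ supported in $[-\delta,\delta]^2$. These functions are even in $y$.

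\emph{Step 3: Conclusion.} Define
\[
u(t)=\int K_0(t,y)\cos(y\sqrt L)a\,dy,\qquad F(t)=\int K_1(t,y)\cos(y\sqrt L)a\,dy.
\]
By finite speed of propagation, $u$ and $F$ belong to $C_c^\infty(\R\times\Omega)$. Their Fourier transforms in $t$ are $e_0(\rho,\sqrt L)a$ and $e_1(\rho,\sqrt L)a$. Since $e_1=\psi(i\rho+k^2)e_0$, we obtain $\A u=F$.

Finally, if $\eta(\rho)\ne0$, then $e_0(\rho,\cdot)$ has a discrete set of zeros. The operator $L$ has no eigenvalues: zero is not one, and positive ones are excluded by (R) and (U). Hence $e_0(\rho,\sqrt L)a\ne0$, and so $u\ne0$.
\end{proof}

\section{Runge approximation and the proof of the main theorems}\label{sec:proofs}

\subsection{Runge approximation}

\begin{lemma}\label{lem:runge}
Under the assumptions of Theorem \ref{thm:runge}, let $F\in\HH_\Omega^*$ satisfy $\langle u_f,F\rangle=0$ for all $f\in C_c^\infty(\R\times W)$. Then $F=0$.
\end{lemma}

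\begin{proof}
Let $v=G^*F$. It vanishes in $\R\times\Omega_e$, and \eqref{eq:dual} gives $\A^*v=0$ in $\R\times W$. The backward version of Theorem \ref{thm:ucp} shows that $v=0$. Therefore $F=(\A^*+Q)v=0$ in $\R\times\Omega$.
\end{proof}

Functions in $L^2((-T,T)\times\Omega)$, extended by zero, belong to $\HH_\Omega^*$. So Theorem \ref{thm:runge} follows from this lemma and the Hahn--Banach theorem.

\subsection{Proof of Theorem \ref{thm:sharp}}
By Theorems \ref{thm:runge} and \ref{thm:ucp}, each of (b) and (c) implies (a). By Lemma \ref{lem:structure}, (a) implies (d).

Assume (d), and let $u$ be given by Proposition \ref{prop:fail}. This function shows that (c) holds. Let $v$ be its time reversal, and put $F=\A^*v\in C_c^\infty(\R\times\Omega)$. Then $v=G^*F$, so $F\ne0$. For every $f$ we have
\[
\langle u_f,F\rangle=\langle\A u_f,v\rangle=0.
\]
Choosing $T$ with $\supp F\subset(-T,T)\times\Omega$ gives (b). \qed

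\begin{remark}\label{rmk:examples}
We check the examples of Remark \ref{rmk:intro}.

If $\mu\ne0$ in \eqref{eq:coupled} has compact support, then $\psi$ is entire and strictly concave on $(0,\infty)$. If (d) held, then $\psi=r$ would have order at most $1/2$ and minimal type, and it would be $O(w)$ on the positive axis. By the Phragm\'en--Lindel\"of principle it would be affine, which is impossible.

Next, let $\mu(d\tau)=\sum c_j\lambda_je^{-\lambda_j\tau}d\tau$, with $c_j>0$, distinct rates $\lambda_j\to\infty$, and $\sum c_j/\lambda_j<\infty$. Then
\[
\psi(w)=\beta w+\sum_j\frac{c_jw}{w+\lambda_j}
\]
has the poles $-\lambda_j$. If $\sum\lambda_j^{-1/2}=\infty$, then (d) fails. Otherwise $|r(w)|\le C|w|P(|w|)$, and (d) holds by \eqref{eq:P}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
We use the subscript $j$ for all objects attached to $(\Psi_j,g_j,Q_j)$. After shrinking the two sets, we may assume that $W_1$ and $W_2$ are balls with disjoint closures contained in $\Omega_e$. Since $n\ge2$, the set $\Omega_e\setminus\overline B$ is connected for every ball $B$ with $\overline B\subset\Omega_e$.

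\medskip
\emph{Step 1: Continuation of the data.}
Let $f\in C_c^\infty(\R\times W_1)$, and let $u_j=u_{j,f}$. For large real $z$, the functions $\hat u_j(z)$ vanish in $\Omega_e\setminus\overline{W_1}$. By Lemma \ref{lem:analytic}, both $\Psi_j(z,L_j)\hat u_j(z)$ are real analytic there. They agree in $W_2$, so
\[
\Lambda_1f=\Lambda_2f\quad\text{in }\R\times(\Omega_e\setminus\overline{W_1}).
\]
Let $B$ be any ball with $\overline B\subset\Omega_e\setminus\overline{W_1}$, and let $h\in C_c^\infty(\R\times B)$. By \eqref{eq:DN}, $\Lambda_1^*h=\Lambda_2^*h$ in $\R\times W_1$. The backward version of the preceding argument extends this to $\R\times(\Omega_e\setminus\overline B)$. Thus
\begin{align}\label{eq:extended}
\langle\Lambda_1f,h\rangle=\langle\Lambda_2f,h\rangle\quad\text{for }h\in C_c^\infty(\R\times B),\ f\in C_c^\infty(\R\times(\Omega_e\setminus\overline B)).
\end{align}

\medskip
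\emph{Step 2: The jump measure.}
Take test functions $f=\chi(t)a(x)$ and $h=\tilde\chi(t)b(x)$, where $a$ and $b$ are supported in balls with disjoint closures. For large $|y|$, identity \eqref{eq:extended} applies to the translates $f_y$ and $h_y$. By Lemma \ref{lem:far},
\[
\int(\A_1^0f)h=\int(\A_2^0f)h.
\]
Only the jumps with $\sigma>0$ contribute to these integrals. We let $\tilde\chi$, $a$ and $b$ tend to Dirac masses. It follows that, for all $c\in C_c^\infty(\R)$ and all $x\ne0$,
\[
\int_{\{\sigma>0\}}c(\tau)\,\sigma^{-n/2}e^{-|x|^2/4\sigma}\,d(\mu_1-\mu_2)=0.
\]
The limit is justified because the integrand is $O(\min(1,\sigma))$, locally uniformly in $x\ne0$. As a function of $|x|^2$, the left-hand side is a Laplace transform in the variable $1/(4\sigma)$. Since $c$ is arbitrary, $\mu_1=\mu_2$ on $\{\sigma>0\}$. Consequently,
\begin{align}\label{eq:diff}
\Psi_1(z,\lambda)-\Psi_2(z,\lambda)=\varphi(z)+(\beta_1-\beta_2)\lambda,
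\end{align}
where
\[
\varphi(z)=(\alpha_1-\alpha_2)z+\int_{\{\sigma=0\}}(1-e^{-z\tau})\,d(\mu_1-\mu_2).
\]
Put $\B_j=\Psi_1(\p_t,L_j)$, so that $\B_1=\A_1$. By \eqref{eq:diff}, the operator $\B_2-\A_2$ is local in $x$. Hence, for every open set $O\subset\R^n$,
\begin{align}\label{eq:AB}
\A_ju=\B_ju\ \text{ in }\R\times O\qquad\text{whenever }u=0\text{ in }\R\times O.
\end{align}

\medskip
\emph{Step 3: The metric.}
Let $f\in C_c^\infty(\R\times W_1)$ and $u_j=u_{j,f}$. These two solutions agree in $\R\times\Omega_e$ and vanish in $\R\times W_2$. By the hypothesis and \eqref{eq:AB},
\begin{align}\label{eq:W2}
\B_1u_1=\B_2u_2\quad\text{in }\R\times W_2.
\end{align}
Fix $\ell>0$. Corollary \ref{cor:comp} gives
\[
(\ell+L_1)^{-1}u_1=(\ell+L_2)^{-1}u_2\quad\text{in }\R\times\Omega_e.
\]
For $h\in C_c^\infty(\R\times\Omega_e)$, put
\[
H_j=(\ell+L_j)^{-1}h,\qquad v_j=G_j^*(1_\Omega H_j)\in\HH_\Omega^*.
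\]
The last identity says that $\langle u_1,H_1\rangle=\langle u_2,H_2\rangle$. By \eqref{eq:dual} and the backward version of \eqref{eq:AB},
\[
\langle u_j,H_j\rangle=\langle f,H_j\rangle+\langle u_j,1_\Omega H_j\rangle=\langle f,H_j-\B_j^*v_j\rangle.
\]
The functions $H_j$ and $v_j$ do not depend on $f$. We conclude that
\begin{align}\label{eq:second}
\B_1^*v_1-\B_2^*v_2=H_1-H_2\quad\text{in }\R\times W_1.
\end{align}

In $\R\times\Omega_e$ we have $(\ell-\Delta)(H_1-H_2)=h-h=0$ and $v_1=v_2=0$. The backward version of Corollary \ref{cor:comp} therefore applies to $v_1$ and $v_2$. It shows that the left-hand side of \eqref{eq:second} vanishes. Hence $H_1=H_2$ in $\R\times W_1$, and by analyticity in $\R\times\Omega_e$.

We have proved that $(\ell+L_1)^{-1}a=(\ell+L_2)^{-1}a$ in $\Omega_e$ for all $\ell>0$ and all $a\in C_c^\infty(\Omega_e)$. The resolvent is the Laplace transform of the heat semigroup, so (B) applies. It provides a diffeomorphism $\Phi$, equal to the identity in $\Omega_e$, with $g_1=\Phi^*g_2$.

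\medskip
\emph{Step 4: The potential and the rest of the law.}
Since $\Omega$ is the interior of its closure, $\Phi(\Omega)=\Omega$. Pulling back the second problem by $\Phi$ does not change its DN map. We may therefore assume that $g_1=g_2$, and we write $L=L_1=L_2$.

For $f\in C_c^\infty(\R\times W_1)$, the difference $u_1-u_2$ vanishes in $\R\times\Omega_e$. By \eqref{eq:W2} and Theorem \ref{thm:ucp}, $u_1=u_2$. Subtracting the two equations gives
\[
(\A_1-\A_2+Q_1-Q_2)u_{1,f}=0\quad\text{in }\R\times\Omega.
\]
Let $\phi\in C_c^\infty(\R\times\Omega)$. By \eqref{eq:diff}, the function
\[
F=(\A_1^*-\A_2^*+Q_1-Q_2)\phi=\big(\varphi(-\p_t)+(\beta_1-\beta_2)L+Q_1-Q_2\big)\phi
\]
belongs to $\HH^*_\Omega$. It satisfies $\langle u_{1,f},F\rangle=0$ for all $f\in C_c^\infty(\R\times W_1)$. By Lemma \ref{lem:runge}, $F=0$.

Take $\phi=\chi(t)b(x)$ with a fixed $\chi\ne0$. Then $|\beta_1-\beta_2|\,\|Lb\|\le C\|b\|$ for all $b\in C_c^\infty(\Omega)$, which forces $\beta_1=\beta_2$. It follows that
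\begin{align}\label{eq:last}
\varphi(-\p_t)\chi=(Q_2-Q_1)\chi\quad\text{a.e. in }\R\times\Omega,\qquad\text{for all }\chi\in C_c^\infty(\R).
\end{align}
Now take $\chi(t)=\chi_0(t/k)$, where $\chi_0=1$ near zero. The left-hand side of \eqref{eq:last} is bounded by
\[
\frac Ck+C\int\min(1,\tau/k)\,d(\mu_1+\mu_2),
\]
which tends to zero as $k\to\infty$. Hence $Q_1=Q_2$. Then \eqref{eq:last} gives $\varphi=0$, and \eqref{eq:diff} gives $\Psi_1=\Psi_2$. \qed

\subsection{A counterexample}

\begin{remark}\label{rmk:counter}
Theorem \ref{thm:main} is false without \eqref{N}. Let $n=2$, $Q=0$ and $\Psi=\lambda/(1+\lambda)$. This is the law with $\alpha=\beta=0$ and $\mu=\delta_0(d\tau)\,e^{-\sigma}d\sigma$, and its jump kernel is strictly positive.

Put $U=(1+L)^{-1}u$, so that $\A u=LU$. Problem \eqref{eq:main} then says that $U(t)\in H^2(\R^2)$ solves
\[
\Delta_gU=0\ \text{ in }\Omega,\qquad(1-\Delta)U=f\ \text{ in }\Omega_e,
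\]
and the DN map is $\Lambda f=f-U$. These equations do not change if $g$ is replaced by $cg$, where $c>0$ is smooth and $c=1$ in $\Omega_e$. Thus the Euclidean metric has the same DN map as every such conformal multiple, including those that are not flat.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMM} B. Baeumer, M. M. Meerschaert and J. Mortensen, Space-time fractional derivative operators, \emph{Proc. Amer. Math. Soc.} 133 (2005).

\bibitem{BS} A. Banerjee and S. Senapati, The Calder\'on problem for space-time fractional parabolic operators with variable coefficients, arXiv:2205.12509.

\bibitem{BMS} P. Becker-Kern, M. M. Meerschaert and H.-P. Scheffler, Limit theorems for coupled continuous time random walks, \emph{Ann. Probab.} 32 (2004).

\bibitem{BK} M. I. Belishev and Y. V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), \emph{Comm. Partial Differential Equations} 17 (1992).

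\bibitem{FGKRSU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. R\"uland, J. Sj\"ostrand and G. Uhlmann, Fractional anisotropic Calder\'on problem with external data, arXiv:2502.00710.

\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, Fractional anisotropic Calder\'on problem on closed Riemannian manifolds, \emph{J. Differential Geom.} 131 (2025).

\bibitem{FKU} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, Fractional Calder\'on problem with a potential, arXiv:2610.06766.

\bibitem{FL} A. Feizmohammadi and Y.-H. Lin, Entanglement principle for the fractional Laplacian with applications to inverse problems, preprint, 2024.

\bibitem{Fri} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{GR} M. \'A. Garc\'ia-Ferrero and A. R\"uland, On two methods for quantitative unique continuation results for some nonlocal operators, \emph{Comm. Partial Differential Equations} 45 (2020).

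\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020).

\bibitem{GMW} V. Guan, M. Murugan and J. Wei, Helmholtz solutions for the fractional Laplacian and other related operators, \emph{Commun. Contemp. Math.} 25 (2023).

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen and T. Saksala, Correlation based passive imaging with a white noise source, \emph{J. Math. Pures Appl.} 116 (2018).

\bibitem{KM} M. Kwa\'snicki and J. Mucha, Extension technique for complete Bernstein functions of the Laplace operator, \emph{J. Evol. Equ.} 18 (2018).

\bibitem{LLR} R.-Y. Lai, Y.-H. Lin and A. R\"uland, The Calder\'on problem for a space-time fractional parabolic equation, \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{LLY} R.-Y. Lai, Y.-H. Lin and L. Yan, Entanglement principle and fractional Calder\'on problem for nonlocal parabolic operators, preprint, 2025.

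\bibitem{Lev} B. Ya. Levin, \emph{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{Li} L. Li, On inverse problems for uncoupled space-time fractional operators involving time-dependent coefficients, arXiv:2208.05012.

\bibitem{LLU} C.-L. Lin, Y.-H. Lin and G. Uhlmann, A nonlocal-to-local transfer principle for parabolic Calder\'on problems, arXiv:2308.09654.

\bibitem{Lin} Y.-H. Lin, Recovering stable kernels from exterior measurements, arXiv:2606.06427.

\bibitem{Mur} M. Murata, Anti-locality of certain functions of the Laplace operator, \emph{J. Math. Soc. Japan} 25 (1973).

\bibitem{Rel} F. Rellich, \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten, \emph{Jber. Deutsch. Math.-Verein.} 53 (1943).

\bibitem{SS} J.-C. Saut and B. Scheurer, Unique continuation for some evolution equations, \emph{J. Differential Equations} 66 (1987).

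\bibitem{SG} I. E. Segal and R. W. Goodman, Anti-locality of certain Lorentz-invariant operators, \emph{J. Math. Mech.} 14 (1965).

\end{thebibliography}

\end{document}
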